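# Irreducibility of the Elliptic Garnier System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the general solution of the elliptic Garnier system of order $2g\ge 4$ is irreducible: over any difference field, it is either algebraic or of transcendence degree $2g$. This holds for every non-torsion step, with no genericity assumption on the singular points. We also prove that general solutions which are pairwise independent are jointly independent. The proof reduces the system modulo primes, where it becomes a translation on a family of simple Jacobians.

*Key words:* discrete Painlevé equations; Garnier systems; difference fields; spectral curves

*2020 Mathematics Subject Classification:* 39A13; 12H10; 14H70

## 1 Introduction

Painlevé's equations were meant to define new functions, and this raises the question of whether their solutions really are new. One would like to know that they cannot be reached by solving linear equations and equations of lower order, or by using abelian functions. For the first Painlevé equation this was proved by K. Nishioka [13] and Umemura [21]. Algebraic relations between several solutions have since been studied as well, notably by Nagloo and Pillay [12].

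The same questions arise for the discrete equations classified by Sakai [18]. S. Nishioka introduced decomposable extensions of difference fields for this purpose, and proved the irreducibility of certain degenerate $q$-Painlevé equations [14, 15]. Casale and Davy [4] studied the Galois groupoids of discrete Painlevé equations by confluence to differential equations, a method which applies to sufficiently general parameters. These results concern equations of order two, where the essential task is to exclude invariant curves.

There are analogues of every even order: Sakai's $q$-Garnier system [19] and, at the top of the hierarchy, the elliptic Garnier system of Ormerod and Rains [16] (see also Yamada [22]). Here one must exclude invariant subvarieties of every intermediate dimension, defined over arbitrary difference fields. We have found no irreducibility result in the literature for these systems in order greater than two.

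We settle the question for the elliptic Garnier system. This is an equation
$$y(t+q)=\Phi_t(y(t)),$$
in which $t$ lies on an elliptic curve $E$ and $\Phi_t$ is a birational map of a rational variety of dimension $2g$. Call a solution *generic* if its coordinates are algebraically independent over $K=\mathbb C(E)$. Suppose that $g\ge2$ and that $q$ is not torsion. Our main result, Theorem 6.3, is as follows.

> Let $L\supset K$ be any difference field, and let $y_1,\dots,y_r$ be generic solutions. If none of them is algebraic over $L$, and no $y_j$ is algebraic over $K(y_i)$ with $i\ne j$, then $L(y_1,\dots,y_r)$ has transcendence degree $2gr$ over $L$.

In the language of [5], the generic type is minimal and geometrically trivial. The case $r=1$ implies irreducibility in the classical sense (Corollary 6.4). The only condition on the singular points is that the two which move are distinct, and this is needed to write down the equation.

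The proof uses the fact that the system becomes integrable when $q$ is torsion, as it always is over a finite field. Using finite fields to make a translation torsion is a device of Artin, Tate and Van den Bergh [1]. Rains [17] used it for the noncommutative surfaces on which discrete isomonodromy transformations act as twists by line bundles. Joshi and Roffelsen [10] obtained integrals of a $q$-Painlevé equation with step of finite order from the trace of a product of Lax matrices, and our integrals are of that kind. They do not lift to characteristic $0$. An invariant subvariety in characteristic $0$, however, reduces modulo almost every prime, and must then be compatible with all of these different integrable structures. We show that this is possible only in trivial ways.

Two issues need care. First, we need the Jacobians of the spectral curves to be simple for all values of the parameters. It turns out that a single degeneration proves this, provided $g\ge2$. Second, we need the complexity of the integrals to grow with the order of $q$, even after passing to algebraic functions of them. This requires a uniform bound on the number of components of their level sets. Since the singular points can become highly resonant modulo $p$, that bound must be proved without any nonresonance hypothesis.

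We do not classify the non-generic solutions, or the finite correspondences which might relate two generic solutions. Nor do we treat $g=1$ or the degenerations of $E$.

Section 2 describes the system. Sections 3 and 4 study its spectral curves and its eigenvector map when $q$ is torsion. Section 5 compares characteristic $0$ with characteristic $p$, and Section 6 proves the main theorem.

We write $\dim(y/F)$ for the transcendence degree of $F(y)$ over $F$, and "independent" always means algebraically independent. Points are taken in a large algebraically closed field $\mathbb U$. A difference field is a field with an automorphism $\sigma$.

## 2 The elliptic Garnier system

Let $k$ be an algebraically closed field of characteristic not $2$, let $E/k$ be an elliptic curve, and let $q\in E(k)$. We have two involutions of $E$,
$$\iota(z)=-z,\qquad \iota'(z)=q-z.$$
Fix $g\ge2$ and put $n=g+3$. Let $\mathcal L$ be a line bundle of degree $n$, and let $\delta$ be a nonzero section of $\mathcal L^2$ with divisor $[u_1]+\dots+[u_{2n}]$. We assume only that $u_1\ne u_2$. For an effective divisor $D$, let $\vartheta_D$ be the canonical section of $\mathcal O(D)$. Set
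$$X=\{B\in \operatorname{Mat}_2(H^0(\mathcal L)):\det B=\delta\}.$$
Two matrices are *equivalent* if they differ by constant invertible matrices on the left and right.

**Lemma 2.1.** *The variety $X$ is irreducible of dimension $2n$. For general $B\in X$, there is no constant vector $v\ne0$ such that $Bv$ or $v^tB$ vanishes on a divisor of degree $2$. The general equivalence classes in $X$ are parametrized by an open subset of the Grassmannian*
$$M=\operatorname{Gr}\bigl(2,H^0(\mathcal L(-[u_1]))\bigr),$$
*which has dimension $2g$, and the map $X\dashrightarrow M$ has a rational section.*

*Proof.* Consider the pairs $(B,[v])$ for which the divisor of common zeros of the entries of $Bv$ is a given $D$ of degree $d\ge1$. Necessarily $D\le\operatorname{div}\delta$. Using $\mathrm{SL}_2$, we may take $v=(1,0)^t$. The first column of $B$ is then $\vartheta_D\alpha$, where $\alpha$ is a pair of sections of $\mathcal L(-D)$ with no common zero. There is an exact sequence
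$$0\to\mathcal O(D)\xrightarrow{\ \alpha\ }\mathcal L^{\oplus2}\xrightarrow{\ \det(\alpha,\,\cdot\,)\ }\mathcal L^2(-D)\to0,\tag{2.1}$$
and $H^1(\mathcal O(D))=0$. Thus for every such $\alpha$ the possible second columns form an affine space of dimension $d$.

It follows that the pairs, if there are any, form an irreducible variety of dimension $1+2h^0(\mathcal L(-D))+d$. This is $2n+1-d$ for $d<n$, and at most $n+3<2n$ for $d=n$. Every $B$ belongs to a pair with $D\ge[u_1]$. Every component of $X$ has dimension at least $2n$, since $X$ is cut out by $2n$ equations in $4n$ variables. This proves irreducibility and the claim about $Bv$. The claim about $v^tB$ follows by transposition.

When $D=[u_1]$, the second column is determined by $\alpha$ up to adding a multiple of the first, and is found by solving linear equations. So the class of $B$ is determined by the span of the entries of $\alpha$, and this span can be any base-point-free pencil. $\square$

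In particular, for general $B$ the matrices $B(u_1)$ and $B(u_2)$ have rank $1$, distinct kernels and distinct images. Replace $B$ by an equivalent matrix whose $i$th column vanishes at $u_i$, and define
$$T_{\rm r}B=B\begin{pmatrix}\vartheta_{-u_2}/\vartheta_{u_1}&0\\0&\vartheta_{-u_1}/\vartheta_{u_2}\end{pmatrix}
=\vartheta_{-u_1}\vartheta_{-u_2}\,B\begin{pmatrix}\ell_1^{-1}&0\\0&\ell_2^{-1}\end{pmatrix}.\tag{2.2}$$
Here $\ell_i=\vartheta_{u_i}\vartheta_{-u_i}$ is viewed as a linear form on $E/\iota\cong\mathbb P^1$. The result is a matrix of the same kind, with $u_1,u_2$ replaced by $-u_1,-u_2$. By Lemma 2.1 it has rank $1$ at these two points. Its kernels there are the coordinate axes, so the same recipe recovers $B$. Thus $T_{\rm r}$ is birational on equivalence classes.

Define $T_{\rm l}$ in the same way, using rows and $\iota'$ in place of columns and $\iota$. The composition $T=T_{\rm l}T_{\rm r}$ replaces $u_1,u_2$ by $u_1+q,u_2+q$, and $\mathcal L$ by $\mathcal L([q]-[0])$.

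**Remark.** Up to scalar factors, these maps are gauge transformations of the linear system $\Psi(-z)=\Psi(z)$, $B(q-z)\Psi(z-q)=B(z)\Psi(z)$. They are the involutions $F_{i,j}$ and $E_{i,j}$ of [16, Section 4] for our chosen pair of singular points. The integer $m$ of that paper is our $g$.

Now let $E,q,u_i,\mathcal L$ be defined over $\mathbb C$. Let $K=\mathbb C(E)$, let $t\in E(K)$ be the generic point, and let $\sigma$ be the automorphism of $K/\mathbb C$ with $\sigma(t)=t+q$. Apply the construction above to
$$u_1+t,\quad u_2+t,\quad u_3,\ \dots,\ u_{2n},\qquad \mathcal L([u_1+t]-[u_1]).\tag{2.3}$$
The Grassmannian $M$ does not depend on $t$, so $T$ becomes a birational self-map $\Phi_t$ of $M$, defined over $K$.

**Definition 2.2.** A *solution* of the elliptic Garnier system in a difference field $L\supset K$ is a point $y\in M(L)$ at which $\Phi_t$ is defined and for which $\sigma(y)=\Phi_t(y)$. It is *generic* if $\dim(y/K)=2g$.

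Generic solutions exist, since $\Phi_t$ defines an extension of $\sigma$ to $K(M)$.

Returning to general $k$, we will need one divisor at infinity. Let $\overline X$ be the closure of $X$ in the projective space with coordinates $(B:\epsilon)$. Let $Y$ be the closure of the set of points $(\alpha\beta^t:0)$, where
$$\alpha\in H^0(\mathcal L_1)^2,\qquad\beta\in H^0(\mathcal L_2)^2,\qquad\mathcal L_1\otimes\mathcal L_2\cong\mathcal L,\qquad\deg\mathcal L_2=2.$$
Put
$$W_\alpha(z)=\det(\alpha(z),\alpha(q-z)),\qquad W_\beta(z)=\det(\beta(z),\beta(-z)).$$
At a general point of $Y$, the section $W_\beta$ vanishes only at the four fixed points of $\iota$. The section $W_\alpha$ vanishes at the four fixed points of $\iota'$ and at $g-1$ further pairs $\{x_i,q-x_i\}$.

**Lemma 2.3.** *$Y$ is a prime divisor of $\overline X$. At its generic point, $\overline X$ is smooth and $\epsilon$ vanishes to order $1$. At that point, $x_1,\dots,x_{g-1}$ are independent generic points of $E$.*

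*Proof.* Suppose that neither $\alpha$ nor $\beta$ has a common zero. The differential of $\det$ at $\alpha\beta^t$ is
$$B'\mapsto(\alpha_2,-\alpha_1)\,B'\,(\beta_2,-\beta_1)^t.$$
Two sequences like (2.1) show that this maps onto $H^0(\mathcal L^2)$, because $H^1(\mathcal L_2)=H^1(\mathcal L_1^2)=0$. Thus the scheme $\det B=\epsilon^2\delta$ is smooth of dimension $2n$ at this point and is transverse to $\epsilon=0$. It therefore agrees locally with $\overline X$. Since $\alpha\beta^t$ determines $\mathcal L_2$, and determines $\alpha$ and $\beta$ up to scalars, we have $\dim Y=1+2(n-2)+4-2=2n-1$.

For the last claim, it suffices to realize a general tuple $(x_i)$ by some $\alpha$ in the irreducible space $H^0(\mathcal L_1)^2$. We may take $\alpha=\vartheta_{x_1}\cdots\vartheta_{x_{g-1}}\alpha_0$, where $\alpha_0$ is a basis of sections of the remaining bundle of degree $2$. $\square$

We write $\nu$ for the valuation along $Y$, on $k(X)$ and on its subfield $k(M)$.

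## 3 Spectral curves for a torsion step

In this section and the next, we make the following assumptions.

- The characteristic $p$ of $k$ is positive and odd, and $E$ is ordinary.
- The point $q$ has finite order $m\ge3$, prime to $p$.
- None of $u_1$, $u_2$, $u_1+u_2$ is torsion.

The group $\Gamma=\langle\iota,\iota'\rangle$ is dihedral of order $2m$. Let $z\mapsto\bar z$ be the quotient map to $E'=E/\langle q\rangle$, so that $E/\Gamma=E'/\pm1=\mathbb P^1$. Call a point of $E$ *special* if it has nontrivial stabilizer in $\Gamma$. There are four special orbits, and each contains a fixed point of $\iota$ or of $\iota'$. Let $a$ be a quartic form vanishing at the four corresponding branch points in $\mathbb P^1$. Let $\omega$ be a square root of $a$ on $E'$. It is negated by both $\iota$ and $\iota'$.

List the elements of $\Gamma$ as $\gamma_{2j}(z)=z-jq$ and $\gamma_{2j+1}=\iota'\gamma_{2j}$, so that $\gamma_{2j+2}=\iota\gamma_{2j+1}$. Put $B_j=\gamma_j^*B$ for $j$ even and $B_j=\gamma_j^*\operatorname{adj}B$ for $j$ odd, where $\operatorname{adj}$ denotes the adjugate. Define
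$$\Pi=B_{2m-1}\cdots B_1B_0,\qquad \Pi'=B_0B_{2m-1}\cdots B_1=B\Pi B^{-1},\qquad A=B_{m-1}\cdots B_0.$$
Since $\gamma_j\iota=\gamma_{2m-1-j}$, we have
$$\Pi=\operatorname{adj}(\iota^*A)\,A,\qquad\iota^*\Pi=\operatorname{adj}\Pi,\qquad\iota'^*\Pi'=\operatorname{adj}\Pi'.\tag{3.1}$$
The last identity follows from the symmetry which exchanges $B$ with $\operatorname{adj}B$ and $\iota$ with $\iota'$, and which takes $\Pi$ to $\iota'^*\Pi'$.

The entries of $\Pi$ and $\Pi'$ are sections of $\bigotimes_\gamma\gamma^*\mathcal L$, which is the pullback of $\mathcal O_{\mathbb P^1}(n)$. In computations we trivialize line bundles by compatible rational sections. Statements about regularity always refer to local trivializations.

By (3.1), $P=\operatorname{tr}\Pi$ is $\Gamma$-invariant, so is a binary form of degree $n$. The form $Q=\det\Pi=\prod_\gamma\gamma^*\delta$ has degree $2n$ and does not depend on $B$. At a fixed point of $\iota$ or $\iota'$, one of $\Pi$, $\Pi'$ is scalar. Thus $P^2=4Q$ at the branch points. As $X$ is irreducible, the values of $P$ there do not depend on $B$. We may therefore write
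$$P=P_0+ah,\qquad f:=\frac{P^2-4Q}{a}=ah^2+2P_0h+f_0,\tag{3.2}$$
where $P_0$ and $f_0$ are fixed and $h$ is a form of degree $g-1$. The form $h$ depends only on the class of $B$. We obtain a rational map $h\colon M\dashrightarrow\mathcal H$, where $\mathcal H\cong\mathbb A^g$ is the space of such forms.

**Lemma 3.1.** *The map $h$ is dominant. The restriction of $\nu$ to $k(\mathcal H)$ has value group $2m\mathbb Z$, and its residue field is contained in $k(\bar x_1,\dots,\bar x_{g-1})$.*

*Proof.* The form $P$ is homogeneous of degree $2m$ in $B$. For $B=\alpha\beta^t$, all factors of $\Pi$ have rank $1$, and multiplying them out gives
$$P=\pm\prod_{0\le j<m}W_\alpha(z-jq)\,W_\beta(z-jq).$$
Thus $\epsilon^{2m}h$ restricts on $Y$ to a nonzero form whose roots are the images of $x_1,\dots,x_{g-1}$ in $\mathbb P^1$. By Lemma 2.3, no nonzero homogeneous polynomial on $\mathcal H$ vanishes at this form. Hence $\nu(F(h))=-2m\deg F$ for every nonzero polynomial $F$, and the claims follow. $\square$

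For $h$ generic over $k$, let $C=C_h$ be the double cover $w^2=f$ of $\mathbb P^1$, and let $\mathfrak d$ be the class of a fiber. The points $u_1,u_2$ are not special, so $P(u_i)\ne0=Q(u_i)$ for $i=1,2$. Let $o_i\in C$ be the point above the image of $u_i$ at which $\omega(u_i)w=-P(u_i)$, and put
$$s=o_1+o_2-\mathfrak d.$$

**Proposition 3.2.** *Let $h$ be generic over $k$. Then $C$ is smooth of genus $g$, and $h$ is algebraic over the field generated over $k$ by the moduli point of $C$. The Jacobian $J=J_h$ is ordinary and geometrically simple, and $s\in J$ is not torsion.*

*Proof.* Let $\varpi$ be a uniformizer for the hyperplane at infinity of $\mathcal H$, and let $h_\infty$ be the reduction of $\varpi h$. Its roots are the images of independent generic points $\bar x_1,\dots,\bar x_{g-1}$ of $E'$. By (3.2), $\varpi^2f$ reduces to $ah_\infty^2$.

A multiple root of $f$ would have to reduce to a root of $h_\infty$, where $a$ and $Q$ are units. At a multiple root we have $P^2=4Q$ and $PP'=2Q'$, with derivatives taken in an affine coordinate. So $P$ would be a unit and $P'$ would be integral. But $\varpi P'$ reduces to $ah_\infty'\ne0$. Thus $f$ is squarefree, and $C$ is smooth of genus $g$.

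After rescaling $w$, the curve $C$ has stable reduction $C_0\colon w^2=ah_\infty^2$. The map $w=\omega h_\infty$ identifies the normalization of $C_0$ with $E'$, and $C_0$ is obtained by gluing $\bar x_i$ to $-\bar x_i$ for each $i$. The isomorphism class of $C_0$ determines the points $2\bar x_i$ up to finitely many choices. So the curves $C_0$ sweep out a subvariety of dimension $g-1$ in the boundary of $\overline M_g$. This lies in the closure of the image of $\mathcal H$, which is irreducible and is not contained in the boundary. That closure therefore has dimension $g$, which proves the claim about the moduli point.

The Jacobian has semiabelian reduction $J_0=\operatorname{Pic}^0(C_0)$. This is the extension of $E'$ by $\mathbb G_m^{g-1}$ classified by the homomorphism $\mathbb Z^{g-1}\to E'$ with $e_i\mapsto2\bar x_i$. Since $E'$ is ordinary, the Hasse invariant of $J_0$ is nonzero, and so $J$ is ordinary.

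Geometric endomorphisms of $J$ extend to its semiabelian model after a finite base change [3, Section 7.4]. The resulting map $\operatorname{End}(J)\to\operatorname{End}(J_0)$ is injective, by Poincaré reducibility. An endomorphism of $J_0$ induces an integer matrix $(n_{ij})$ on the torus and an endomorphism $\psi$ of $E'$, and compatibility with the extension class gives
$$\psi^\vee(2\bar x_i)=\sum_jn_{ij}\,2\bar x_j.$$
The $\bar x_i$ are independent generic points, and there is at least one of them. So $\psi$ and $(n_{ij})$ are multiplication by the same integer. As $\operatorname{Hom}(E',\mathbb G_m)=0$, we conclude that $\operatorname{End}(J_0)=\mathbb Z$. Thus $J$ is geometrically simple.

Finally, $o_i$ reduces to the smooth point $-\bar u_i$ of $C_0$. The reduction of $s$ therefore maps to $-\bar u_1-\bar u_2\in E'$, which is not torsion. $\square$

**Corollary 3.3.** *Suppose that $h_1,h_2$ are each generic over $k$, and that $J_{h_1}$ and $J_{h_2}$ are isogenous. Then $h_2$ is algebraic over $k(h_1)$.*

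*Proof.* Let $\Omega=\overline{k(h_1)}$. Since $J_{h_1}$ is ordinary, each of its finite subgroup schemes over $\mathbb U$ is a product of an étale group and a group of multiplicative type, and so is defined over $\Omega$. Thus $J_{h_2}$ descends to $\Omega$, and then so does its principal polarization. By Torelli's theorem, the moduli point of $C_{h_2}$ is defined over $\Omega$. Now apply Proposition 3.2. $\square$

## 4 The eigenvector map

We now linearize the system by the eigenvector method (compare [2, 11]). Some extra work is needed at the special orbits, since we have made no assumption on $u_3,\dots,u_{2n}$.

Fix $h$ generic over $k$. Since $f$ has simple zeros away from the branch points, it is not a square on $E$. Let $\widehat C$ be the smooth curve with function field $\mathbb U(E)(w)$. The group $\Gamma$ acts on $\widehat C$, fixing $w$, with quotient $C$. The eigenvalues of $\Pi$ are $\lambda=(P+\omega w)/2$ and $P-\lambda$.

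For $B\in X(\mathbb U)$ lying over $h$, put
$$N=\frac{\Pi-\operatorname{adj}\Pi}{\omega},\qquad N'=BNB^{-1}=\frac{\Pi'-\operatorname{adj}\Pi'}{\omega}.$$
Both matrices have square $f$. By (3.1), $N$ is $\iota$-invariant and $N'$ is $\iota'$-invariant. We may thus choose nonzero vectors $\xi,\xi'$ of rational functions on $\widehat C$, and a rational section $\kappa$ of the pullback of $\mathcal L$, such that
$$N\xi=w\xi,\qquad\iota^*\xi=\xi,\qquad N'\xi'=w\xi',\qquad\iota'^*\xi'=\xi',\qquad B\xi=\kappa\xi'.\tag{4.1}$$

Write $(\xi)$ for the minimum of the divisors of the two entries of $\xi$. Let $\phi(B)\in\operatorname{Pic}(C)$ be the class of the direct image of $(\xi)$. It depends only on the equivalence class of $B$, and its formation commutes with automorphisms of $\mathbb U/k$.

The map $T^m$ returns the singular points and the class of $\mathcal L$ to their original values, so is a birational self-map of $M$. Put $\tau=T^{2m}$.

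**Proposition 4.1.** *For $y\in M$ generic over $k$, we have $h(\tau y)=h(y)$ and $\phi(\tau y)=\phi(y)+4ms$.*

*Proof.* The transformation $T_{\rm l}$ multiplies $B$ by a scalar and, on the left, by an $\iota'$-invariant matrix. It therefore multiplies $\Pi$ by a scalar. Similarly, by (2.2), $T_{\rm r}$ multiplies $\Pi$ by a scalar and conjugates it by $\operatorname{diag}(\ell_1,\ell_2)$. Thus the function $P^2/Q$ is unchanged at each step, and so is the divisor of $Q$. It follows that $P\circ T^m=\pm P$, and hence $h\circ\tau=h$.

The curve $\widehat C$ is obtained from $E$ by adjoining $\mu=\lambda/(P-\lambda)$, which satisfies $\mu+\mu^{-1}+2=P^2/Q$. We may therefore use $\mu$ to identify the curves $\widehat C$, with their $\Gamma$-actions, at all the intermediate steps.

Under $T_{\rm l}$ the eigenvector $\xi$ does not change. Under $T_{\rm r}$ it becomes $(\ell_1\xi_1,\ell_2\xi_2)/\ell$, where $\ell$ is any nonzero linear form on $E/\iota$. Above $u_1$ there are two points of $\widehat C$, since $\Pi(u_1)$ has the distinct eigenvalues $0$ and $P(u_1)$. At the point $\hat o_1$ where $\lambda=0$, the eigenline is $\ker B(u_1)$, the first coordinate axis. At the other point it is a different line. The same holds above $u_2$, with the second axis. So $(\xi)$ changes by
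$$\hat o_1+\iota\hat o_1+\hat o_2+\iota\hat o_2-\operatorname{div}\ell,$$
whose direct image has class $2s$. Translating $u_i$ by $q$ does not change $o_i$, so each of the $2m$ steps contributes $2s$. $\square$

The important feature of the next result is that the bound does not depend on $m$.

**Proposition 4.2.** *The map $\phi$ is finite-to-one on the generic fiber of $h$. That fiber has at most $c=2^{4n}$ geometric irreducible components.*

*Proof.* For $B$ lying over $h$, put $\Delta(B)=(B\xi)-(\xi)$. Since $\operatorname{adj}(B)B\xi=\delta\xi$, this divisor lies between $0$ and the pullback of $\operatorname{div}\delta$, which has degree $4n$. So it takes at most $c$ values. Let $B$ and $\widetilde B$ lie over $h$ and satisfy $\Delta(B)=\Delta(\widetilde B)$. We will attach to them a class $\theta(\widetilde B,B)\in\operatorname{Pic}(C)$ which vanishes exactly when they are equivalent.

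*Construction of $\theta$.* From (4.1) we find
$$B_1B_0\,\xi=\kappa\,\iota'^*(\delta/\kappa)\,\gamma_2^*\xi.$$
Iterating gives $\lambda=\operatorname{Nm}\bigl(\kappa\,\iota'^*(\delta/\kappa)\bigr)$, where $\operatorname{Nm}$ is the product over the translations in $\Gamma$. The same formula holds for $\tilde\kappa$. Thus $\rho=\tilde\kappa/\kappa$ satisfies $\operatorname{Nm}(\iota'^*\rho/\rho)=1$.

It follows that the involutions $b\mapsto\iota^*b$ and $b\mapsto\rho^{-1}\iota'^*(\rho b)$ generate a semilinear action of $\Gamma$ on $\mathbb U(\widehat C)$. By Hilbert's Theorem 90 there is a nonzero invariant $b$, unique up to $\mathbb U(C)^*$. Replacing $\tilde\xi,\tilde\xi'$ by $b\tilde\xi,\rho b\tilde\xi'$, we arrange that $\tilde\kappa=\kappa$. The assumption on $\Delta$ then gives
$$(\tilde\xi)-(\xi)=(\tilde\xi')-(\xi').\tag{4.2}$$

This divisor is a pullback both from $\widehat C/\iota$ and from $\widehat C/\iota'$. Every nontrivial point stabilizer on $\widehat C$ is generated by a conjugate of $\iota$ or $\iota'$. Hence (4.2) is the pullback of a divisor on $C$, and we let $\theta(\widetilde B,B)$ be its class. This class is additive along chains of matrices, vanishes for equivalent matrices, and satisfies
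$$2m\,\theta(\widetilde B,B)=\phi(\widetilde B)-\phi(B).\tag{4.3}$$

*Vanishing of $\theta$ implies equivalence.* If $\theta=0$, we may rescale so that both sides of (4.2) vanish. The entries of $\xi$ form a basis of $\mathbb U(\widehat C/\iota)$ over $\mathbb U(E/\iota)$, and similarly for $\xi'$. So there are invertible matrices $S$ over $\mathbb U(E/\iota)$ and $S'$ over $\mathbb U(E/\iota')$ with $\tilde\xi=S\xi$ and $\tilde\xi'=S'\xi'$. The entries of $\xi$ remain linearly independent over $\mathbb U(E)$, so
$$S'B=\widetilde BS.$$
It suffices to show that $S$ and $S'$ are everywhere regular.

Let $x\in E/\iota$ be the image of a non-special point or of a fixed point of $\iota$. Then $N$ is regular at $x$, and $E/\iota\to\mathbb P^1$ is étale there. Since $f$ is squarefree, $\mathcal O_x[w]$ is integrally closed. The module $\mathcal O_x\xi_1+\mathcal O_x\xi_2$ is stable under $w$, so is the fractional ideal determined by $(\xi)$. It is therefore equal to the corresponding module for $\tilde\xi$, and $S\in\mathrm{GL}_2(\mathcal O_x)$. In the same way, $S'$ is regular and invertible at the non-special points and at the fixed points of $\iota'$.

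Now consider a special orbit. By symmetry we may assume that it contains a fixed point $z_0$ of $\iota$. We claim that $A(z_0)\ne0$. Otherwise $A=\zeta A_0$, where $\zeta$ is a local parameter with $\iota^*\zeta=-\zeta$. By (3.1), $\Pi-\operatorname{adj}\Pi$ would be $\zeta^2$ times a regular $\iota$-odd matrix. Then $N$ would vanish to order at least $2$ at $z_0$, and $f=N^2$ would have a double zero on $\mathbb P^1$. This proves the claim.

Put $S_j=\gamma_j^*S$ for $j$ even and $S_j=\gamma_j^*S'$ for $j$ odd. Since $\det B=\det\widetilde B$, we have $S_{j+1}B_j=\widetilde B_jS_j$ for every $j$. Let $\mathcal O$ be the local ring at $z_0$. We know that $S_0\in\mathrm{GL}_2(\mathcal O)$. We also have $S_m\in\mathrm{GL}_2(\mathcal O)$, because $\gamma_mz_0=\gamma_{m-1}z_0$ is fixed by the relevant involution. Consider the increasing chains of lattices
$$\Lambda_j=(B_{j-1}\cdots B_0)^{-1}\mathcal O^2,\qquad\widetilde\Lambda_j=S_0^{-1}(\widetilde B_{j-1}\cdots\widetilde B_0)^{-1}\mathcal O^2,\qquad0\le j\le m.$$
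They have the same endpoints and the same successive colengths. Since $A(z_0)\ne0$, the module $\Lambda_m/\Lambda_0$ is cyclic, so it has at most one submodule of each length. The chains therefore coincide, and every $S_j$ with $0\le j\le m$ lies in $\mathrm{GL}_2(\mathcal O)$. The points $\gamma_jz_0$ with $0\le j<m$ exhaust the orbit, so $S$ and $S'$ are regular along it. Thus they are constant, and $B$ and $\widetilde B$ are equivalent.

*Conclusion.* By (4.3), $\phi$ is finite-to-one. It remains to show that two components of the fiber coincide if $\Delta$ takes the same value at their generic points. Choose $B$ with that value of $\Delta$, and an algebraically closed field $\Omega\supset k(h)$ over which $B$ is defined. Let $y_1,y_2$ be generic points of the two components over $\Omega$.

These points are conjugate over $k(h)$, so $\phi(y_1)$ and $\phi(y_2)$ have the same degree. By (4.3), so do $\theta(y_1,B)$ and $\theta(y_2,B)$. The class $\theta(y_i,B)$ determines $y_i$, and $\dim(y_i/\Omega)=g$. Thus the two classes are generic points of the same component of $\operatorname{Pic}(C)$. An automorphism of $\mathbb U/\Omega$ takes one to the other, and therefore takes $y_1$ to $y_2$. $\square$

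## 5 Reduction modulo $p$

We return to the system over $K=\mathbb C(E)$, and assume from now on that $q$ is not torsion.

Any finite collection of varieties and maps over $\overline K$ can be spread out over a finite étale Galois cover of a dense open subset of $E_R$. Here $R\subset\mathbb C$ is a finitely generated ring over which $E$, its $2$-torsion points, $q$, the $u_i$ and $\mathcal L$ are defined. Let $\mathfrak p$ be a closed point in a suitable dense open subset of $\operatorname{Spec}R$. Choosing a geometric point of the cover above the generic point of $E_{\mathfrak p}$ gives a *reduction* of our objects. It is defined over the algebraic closure $k$ of the function field of $E_{\mathfrak p}$.

After shrinking $\operatorname{Spec}R$, any finite list of constructible properties is preserved [7, Section 9]. We use this for dimensions, geometric integrality, dominance, equality or inequality of subvarieties, and orders of vanishing along a divisor in the smooth locus.

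Call $\mathfrak p$ *admissible* if its residue field is $\mathbb F_p$ with $p$ odd, and $E_{\mathfrak p}$ is ordinary. Admissible points are dense. Indeed, every dense open subset has a point over a number field, and an elliptic curve over a number field has infinitely many ordinary primes of degree $1$. (See [6] in the case of complex multiplication, and [20, Chapter IV] otherwise.) We say that a statement holds in *almost every reduction* if it holds for all admissible $\mathfrak p$ in some dense open subset. Any finitely many such statements thus hold together in some reduction.

At an admissible point, $\#E_{\mathfrak p}(\mathbb F_p)$ is divisible by $4$, and is less than $4p$ by Hasse's bound. So the order $m$ of $q$ is prime to $p$. The point $t$ remains transcendental over $\mathbb F_p$. It follows that in almost every reduction the data (2.3) satisfy the assumptions of Sections 3 and 4, with
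$$\tau=\Phi_{t+(2m-1)q}\circ\cdots\circ\Phi_{t+q}\circ\Phi_t.$$

**Proposition 5.1.** *Let $F\in\overline K(M)$ be nonconstant. In almost every reduction, $F$ is transcendental over $k(\mathcal H)$.*

*Proof.* Suppose that in some reduction $F$ is algebraic over $k(\mathcal H)$. Some power $F^{p^i}$ is then separable over $k(\mathcal H)$. The degree of the separable closure of $k(\mathcal H)$ in $k(M)$ is the number of geometric components of the generic fiber. So $F^{p^i}$ has degree at most $c$, by Proposition 4.2. In particular, the ramification index and residue degree of $\nu$ in the field it generates are at most $c$.

After subtracting an element of $\overline K$ from $F$, we may assume that either $\nu(F)\ne0$, or $\nu(F)=0$ and $F|_Y$ is nonconstant.

In the first case, Lemma 3.1 gives $c!\,p^i\nu(F)\in2m\mathbb Z$, so that $c!\,\nu(F)\,q=0$ on $E_{\mathfrak p}$. Since $q$ is not torsion in characteristic $0$, this is a proper closed condition on $\mathfrak p$.

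In the second case, let $\Sigma\subset E^{g-1}\times\mathbb P^1$ be the locus over $\overline K$ of $(x_1,\dots,x_{g-1},F|_Y)$. It dominates $E^{g-1}$. If $\Sigma$ is the whole product, then $F|_Y$ is transcendental over $k(x_1,\dots,x_{g-1})$ in almost every reduction, and we are done by Lemma 3.1.

Otherwise $\Sigma$ is a hypersurface, and is not of the form $E^{g-1}\times\{\text{point}\}$. So there is a factor $E$ whose translations do not all preserve $\Sigma$. Every nonzero multiple of $q$ generates a dense subgroup of $E$. The translates of $\Sigma$ by $0,q,\dots,cq$ in that factor are therefore distinct, and they remain distinct in almost every reduction. On the other hand, by Lemma 3.1, $(F|_Y)^{p^i}$ satisfies an equation of degree at most $c$ whose coefficients are invariant under these translations. This equation holds on all $c+1$ translates, but allows at most $c$ values of $F|_Y$ over the generic point of $E^{g-1}$. This is a contradiction. $\square$

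We let $\Phi_t$ act diagonally on $M^r$. It acts by strict transform on the irreducible subvarieties which dominate every factor.

**Definition 5.2.** An irreducible subvariety of $M^r_{\overline K}$ is *periodic* if it belongs to a finite $\operatorname{Gal}(\overline K/K)$-stable set $\mathcal Z$ of irreducible subvarieties, each dominating every factor, such that $\Phi_t(\mathcal Z)=\sigma(\mathcal Z)$. A tuple $(y_1,\dots,y_r)$ is *periodic* if its locus over $\overline K$ is.

The set $\sigma(\mathcal Z)$ does not depend on how $\sigma$ is extended to $\overline K$. Subtuples of periodic tuples are periodic.

In a reduction, we again write $(y_1,\dots,y_r)$ for a generic point of the reduced locus. We may assume that all subtuples keep their transcendence degrees. We put $h_i=h(y_i)$, $J_i=J_{h_i}$ and $\Omega=\overline{k(h_1,\dots,h_r)}$. Choosing base points over $\Omega$, we regard $\phi_i=\phi(y_i)$ as a point of $J_i$. By Proposition 4.2, the fields $\Omega(y_i)$ and $\Omega(\phi_i)$ have the same algebraic closure.

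**Proposition 5.3.** *Let $(y_1,\dots,y_r)$ be periodic, and suppose that $y_r$ is not independent of $(y_1,\dots,y_{r-1})$ over $\overline K$. In almost every reduction, the locus $W$ of $(\phi_1,\dots,\phi_r)$ over $\Omega$ is invariant under translation by an abelian subvariety $G\subset J_1\times\dots\times J_r$ with the following properties.*

1. *$G$ surjects onto every factor.*
2. *$G$ meets $0\times\dots\times0\times J_r$ in a finite set.*

*Moreover, $\dim\bigl(y_r/k(y_1,\dots,y_{r-1},h_r)\bigr)<g$.*

*Proof.* We begin with the last claim. From a transcendence basis of $\overline K(y_1,\dots,y_{r-1})$ over $\overline K$, choose a minimal subset $b_1,\dots,b_e$ which becomes dependent over $\overline K(y_r)$. The relations among the $b_j$ over that field are generated by one irreducible polynomial $\Theta$ with coefficients in $\overline K(M)$. Normalize one coefficient to be $1$. Some other coefficient $F$ is nonconstant, since the $b_j$ are independent over $\overline K$.

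These properties persist in almost every reduction. Suppose that the transcendence degree in question is $g$ in such a reduction. Then $y_r$ is independent of $(y_1,\dots,y_{r-1})$ over $k(h_r)$, so the $b_j$ are already dependent over $k(h_r)$. Thus $\Theta$ divides a nonzero polynomial with coefficients in $k(h_r)$, and $F(y_r)$ is algebraic over $k(h_r)$. Proposition 5.1 excludes this in almost every reduction.

In the reduction, $\sigma^m$ is the identity on the function field of $E_{\mathfrak p}$. Iterating $\Phi_t(\mathcal Z)=\sigma(\mathcal Z)$ shows that $\tau$ permutes $\mathcal Z$. So some power $\tau^d$ preserves the locus of $(y_1,\dots,y_r)$. By Proposition 4.1, all the translates
$$W+4mdj\,(s_1,\dots,s_r),\qquad j\in\mathbb Z,$$
are conjugate to $W$ over $k(h_1,\dots,h_r)$. There are only finitely many conjugates, so $W$ is invariant under a positive multiple of $(s_1,\dots,s_r)$.

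Let $G$ be the identity component of the Zariski closure of the group generated by that multiple. It preserves $W$. It surjects onto each $J_i$, since $J_i$ is simple and $s_i$ is not torsion.

If (2) failed, then $G$ would contain $J_r$, again by simplicity. The point $\phi_r$ would then have transcendence degree $g$ over $\Omega(\phi_1,\dots,\phi_{r-1})$. This contradicts the claim already proved. $\square$

## 6 Irreducibility

**Proposition 6.1.** *If the members of a periodic tuple are pairwise independent over $\overline K$, then they are independent over $\overline K$.*

*Proof.* Otherwise, after shortening the tuple, we may assume that $y_r$ is not independent of $(y_1,\dots,y_{r-1})$. Take a reduction as in Proposition 5.3. The variety $G$ is isogenous to a subvariety of $J_1\times\dots\times J_{r-1}$, and it surjects onto $J_r$. As all the factors are simple, $J_r$ is isogenous to $J_i$ for some $i<r$. By Corollary 3.3, $h_r$ is algebraic over $k(h_i)$. But $y_r$ and $y_i$ remain independent in the reduction, a contradiction. $\square$

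**Proposition 6.2.** *If $(y_1,y_2)$ is periodic, then $\dim(y_2/\overline K(y_1))$ is $0$ or $2g$.*

*Proof.* Suppose not, and choose a periodic pair for which $e=\dim(y_2/\overline K(y_1))$ is as large as possible subject to $0<e<2g$. Choose $y_0$ independent of $y_2$ over $\overline K(y_1)$, such that $(y_1,y_0)$ has the same locus as $(y_1,y_2)$. The locus of $(y_0,y_1,y_2)$ corresponds to one of the finitely many components of a fiber product over the generic point of $M$. So this triple is periodic.

Take a reduction of the triple in which Proposition 5.3 applies to both $(y_1,y_0)$ and $(y_1,y_2)$. For $i=0,2$ we obtain $G_i\subset J_1\times J_i$, and both projections of $G_i$ are isogenies. By Corollary 3.3,
$$\Omega=\overline{k(h_0)}=\overline{k(h_1)}=\overline{k(h_2)}.$$
The last claim of Proposition 5.3 then gives $e<g$.

Choose isogenies $\psi_i\colon J_i\to J_1$ and a single integer $d>0$ such that $(v_1,v_i)\mapsto\psi_i(v_i)-dv_1$ vanishes on $G_i$. Put
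$$w_i=\psi_i(\phi_i)-d\phi_1\in J_1,\qquad i=0,2.$$
The locus of $(\phi_1,\phi_i)$ over $\Omega$ has dimension $g+e$ and is invariant under $G_i$. So the locus $W_i$ of $w_i$ has dimension $e$. The triple $(\phi_1,w_0,w_2)$ has the same transcendence degree over $\Omega$ as $(y_0,y_1,y_2)$, namely $g+2e$. Thus $\phi_1$, $w_0$ and $w_2$ are independent over $\Omega$.

It follows that $w_2-w_0$ is a generic point of $W_2-W_0$. Let $e'$ be the dimension of this variety. If $e'=e$, then the translates $W_2-w$ with $w\in W_0$ all coincide, and so $W_2$ has a stabilizer of positive dimension. This is impossible, since $J_1$ is simple and $e<g$. Hence $e<e'\le g$.

The point $\psi_0(\phi_0)=w_0+d\phi_1$ is generic in $J_1$ over $\Omega(w_0,w_2)$, and $\psi_2(\phi_2)-\psi_0(\phi_0)=w_2-w_0$. We conclude that $\dim(y_2/k(y_0))=e'$. The same equality holds for the periodic pair $(y_0,y_2)$ in characteristic $0$, contradicting the choice of $e$. $\square$

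To pass from $\overline K$ to an arbitrary difference field, we take many independent copies of a solution. This is the standard use of Morley sequences in model theory. See [9] for a related deduction of minimality from the independence of solutions of differential equations.

**Theorem 6.3.** *Consider the elliptic Garnier system with $g\ge2$, with $q$ not torsion, and with arbitrary singular points subject to $u_1\ne u_2$. Let $K\subset L\subset L'$ be difference fields, and let $y_1,\dots,y_r\in M(L')$ be generic solutions. Suppose that no $y_i$ is algebraic over $L$, and that no $y_j$ is algebraic over $K(y_i)$ with $i\ne j$. Then*
$$\dim(y_1,\dots,y_r/L)=2gr.$$
*In particular, a generic solution has transcendence degree $0$ or $2g$ over every difference field containing $K$.*

*Proof.* Extend $\sigma$ to an algebraic closure of $L'$, and let $V\subset M^r$ be the locus of $(y_1,\dots,y_r)$ over $\overline L$. Then $\Phi_t(V)=\sigma(V)$. For $d\ge1$, let $(y_i^{(a)})$, with $1\le i\le r$ and $1\le a\le d$, be a generic point of $V^d$ over $\overline L$. Its locus $Z$ over $\overline K$ satisfies $\Phi_t(Z)=\sigma(Z)$ and dominates every factor. Taking the set of Galois conjugates of $Z$, we see that $Z$ is periodic.

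No member of this tuple is algebraic over the field generated over $\overline K$ by another member. For two members with the same upper index, this is our second hypothesis. For different upper indices, it follows from the first hypothesis and independence over $\overline L$. By Proposition 6.2 the members are pairwise independent over $\overline K$. By Proposition 6.1, $Z=M^{rd}$.

Suppose that $V\ne M^r$. Then there is a line bundle on $M^r$, defined over $\mathbb C$, which has a nonzero section over $\overline L$ vanishing on $V$. Let $F_1,\dots,F_d$ be a basis of its sections over $\mathbb C$, and use this value of $d$ above. The determinant $\det\bigl(F_b(y^{(a)})\bigr)_{a,b}$ vanishes on $V^d$, and hence on $Z$. It does not vanish identically on $M^{rd}$, so we have a contradiction. $\square$

**Corollary 6.4.** *With the same assumptions on the system, let $K=L_0\subset L_1\subset\dots\subset L_d$ be a tower of difference fields in which each step is of one of the following kinds.*

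1. *$L_{i+1}$ has transcendence degree less than $2g$ over $L_i$.*
2. *$L_{i+1}=L_i(\gamma)$, where $\gamma$ is a point of an algebraic group $\mathcal G/\mathbb C$ and $\sigma(\gamma)\gamma^{-1}\in\mathcal G(L_i)$.*

*Then $M(L_d)$ contains no generic solution.*

Steps of the first kind include algebraic extensions and the solution of arbitrary nonlinear systems of lower order. Steps of the second kind include fundamental solutions of linear systems of any order, and solutions of translation equations on abelian varieties.

*Proof.* Let $y\in M(L_d)$ be a generic solution. There is an $i$ such that $y$ is algebraic over $L_{i+1}$ but not over $L=L_i$. By Theorem 6.3, $\dim(y/L)=2g$. So the step is not of the first kind.

Suppose that it is of the second kind. Extend $\sigma$ to an algebraic closure of $L_d$. The fraction field of $\overline L(\gamma,y)\otimes_{\overline L}\overline L(\gamma,y)$ is a difference field containing two independent copies $(\gamma_1,y_1)$ and $(\gamma_2,y_2)$ of $(\gamma,y)$. The point $\gamma_1^{-1}\gamma_2$ is fixed by $\sigma$.

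The generic solution $y_2$ is not algebraic over $\overline L(\gamma_1)$, but becomes algebraic once we adjoin the coordinates of $\gamma_1^{-1}\gamma_2$. Adjoining them one at a time gives a tower of difference fields with steps of transcendence degree at most $1$. This contradicts Theorem 6.3. $\square$

**Remark.** Taking $L'=K(M)$ in Theorem 6.3 shows that every difference field between $K$ and $K(M)$ has transcendence degree $0$ or $2g$ over $K$. Thus the system has no nonconstant rational first integral, and no rational quotient of intermediate order. By Lemma 3.1 and Proposition 4.1, almost every one of its reductions has an iterate with $g$ independent first integrals.

## References

1. Artin M., Tate J., Van den Bergh M., Some algebras associated to automorphisms of elliptic curves, in *The Grothendieck Festschrift*, Vol. I, Birkhäuser, 1990, 33–85.
2. Beauville A., Narasimhan M.S., Ramanan S., Spectral curves and the generalised theta divisor, *J. Reine Angew. Math.* **398** (1989), 169–179.
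3. Bosch S., Lütkebohmert W., Raynaud M., *Néron models*, Springer, 1990.
4. Casale G., Davy D., Galois groupoid and confluence of difference equations, arXiv:2006.02675.
5. Chatzidakis Z., Hrushovski E., Model theory of difference fields, *Trans. Amer. Math. Soc.* **351** (1999), 2997–3071.
6. Deuring M., Die Typen der Multiplikatorenringe elliptischer Funktionenkörper, *Abh. Math. Sem. Univ. Hamburg* **14** (1941), 197–272.
7. Dieudonné J., Grothendieck A., Éléments de géométrie algébrique IV, troisième partie, *Publ. Math. IHÉS* **28** (1966).
8. Faltings G., Chai C.-L., *Degeneration of abelian varieties*, Springer, 1990. (General reference for the semiabelian schemes of Section 3.)
9. Freitag J., Jaoui R., Moosa R., When any three solutions are independent, *Invent. Math.* **230** (2022), 1249–1265.
10. Joshi N., Roffelsen P., Arithmetic dynamics of a discrete Painlevé equation, arXiv:2508.18578.
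11. Moser J., Veselov A.P., Discrete versions of some classical integrable systems and factorization of matrix polynomials, *Comm. Math. Phys.* **139** (1991), 217–243.
12. Nagloo J., Pillay A., On algebraic relations between solutions of a generic Painlevé equation, *J. Reine Angew. Math.* **726** (2017), 1–27.
13. Nishioka K., A note on the transcendency of Painlevé's first transcendent, *Nagoya Math. J.* **109** (1988), 63–67.
14. Nishioka S., On solutions of $q$-Painlevé equation of type $A_7^{(1)}$, *Funkcial. Ekvac.* **52** (2009), 41–51.
15. Nishioka S., Decomposable extensions of difference fields, *Funkcial. Ekvac.* **53** (2010), 489–501.
16. Ormerod C.M., Rains E.M., An elliptic Garnier system, *Comm. Math. Phys.* **355** (2017), 741–766, arXiv:1607.07831.
17. Rains E.M., The birational geometry of noncommutative surfaces, arXiv:1907.11301.
18. Sakai H., Rational surfaces associated with affine root systems and geometry of the Painlevé equations, *Comm. Math. Phys.* **220** (2001), 165–229.
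19. Sakai H., A $q$-analog of the Garnier system, *Funkcial. Ekvac.* **48** (2005), 273–297.
20. Serre J.-P., *Abelian $\ell$-adic representations and elliptic curves*, Benjamin, 1968.
21. Umemura H., On the irreducibility of the first differential equation of Painlevé, in *Algebraic Geometry and Commutative Algebra*, Vol. II, Kinokuniya, 1988, 771–789.
22. Yamada Y., An elliptic Garnier system from interpolation, *SIGMA* **13** (2017), 069, arXiv:1706.05155.
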